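\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nper}{N^{\mathrm{per}}}

\begin{document}

\title[The order of the minimal dispersion]{The minimal dispersion of the cube and the torus
up to a logarithm of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(\eps,d)$ be the least number of points in $[0,1]^d$ that meet every
axis-parallel box of volume larger than $\eps$. We determine $N(\eps,d)$ up to a
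factor $\mathcal O(\log d)$, for all $\eps$ and $d$ at once. The answer is
$\frac d\eps\min_{k\ge1}(\eps d^k)^{-1/(2^k-1)}$.
It passes through infinitely many power laws and gives, for example,
$N(1/d,d)=d^{5/3+o(1)}$.

We also show that $\mathcal O(d\log(d)/\eps)$ points always suffice, even on the torus,
where $d/\eps$ points are necessary. This improves the bound
$\mathcal O(d^2\log(d)/\eps)$ of Bukh and Chao for the cube. The construction hashes a
lattice into a finite ring and solves a restriction problem there, whose size does
not depend on $\eps$.
\end{abstract}
\maketitle

\section{Introduction and Results}

A \emph{box} is a product of $d$ intervals, and $|B|$ stands for its volume.
The \emph{dispersion} $\disp(P)$ of a finite set $P\subset[0,1]^d$ is the supremum of
$|B|$ over the boxes $B\subset[0,1]^d$ with $B\cap P=\varnothing$.
For $d\ge2$ and $\eps\in(0,1)$ we put
\[
N(\eps,d)\;:=\;\min\bigl\{\#P\colon P\subset[0,1]^d,\ \disp(P)\le\eps\bigr\}.
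\]
Equivalently, $P$ has to meet every open box in the cube of volume larger than $\eps$.
If the cube is replaced by the torus $\R^d/\Z^d$ and the intervals by arcs, we write
$\Nper(\eps,d)$. Clearly, $N(\eps,d)\le\Nper(\eps,d)$.

How large an empty box has to be is an old question of combinatorial geometry,
see~\cite{RT,DJ,BC}. The answer also controls the cost of several numerical problems in
high dimensions, such as the recovery of rank one tensors~\cite{BDDG} and universal
discretization~\cite{Te}.

For fixed $\eps<1/8$, the order of $N(\eps,d)$ is $\log d$, see~\cite{AHR,Sos,UV18}.
The joint dependence on $\eps$ and $d$ has remained open. The best upper bounds known
to us are
\begin{equation}\label{eq:known}
N(\eps,d)\;\le\;\frac C\eps\,\min\Bigl\{\frac{\log(d)\log(2/\eps)}{\eps},\;\;
d\log\log(8/\eps),\;\; d^2\log d\Bigr\}.
\end{equation}
They are due to Litvak~\cite{Li}, to Arman and Litvak~\cite{AL} (improving
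on~\cite{LL}), and to Bukh and Chao~\cite{BC}, respectively.
In the other direction, Tr\"odler, Volec and Vyb\'iral~\cite{TVV1} proved
$N(\eps,d)\ge c\log(d)/(\eps^2\log(1/\eps))$ for $1/(4\sqrt d)\le\eps\le c$.
In~\cite{TVV2} they derived further bounds for smaller $\eps$ from cover-free families.
Bukh and Chao~\cite{BC} showed that $N(\eps,d)\ge cd/\eps$ for $\eps\le(8d)^{-d}$.

These results leave two gaps that are powers of $d$. The first opens when $\eps$ drops
below $d^{-1/2}$. At $\eps=1/d$, for instance, the exponent of $d$ was to our knowledge
only known to lie between $3/2$ and $2$. The second concerns the limit $\eps\to0$, where
$\eps N(\eps,d)$ was only known to lie between $cd$ and $Cd^2\log d$.

We close both gaps. Define
\begin{equation}\label{eq:R}
\lambda(\eps,d):=\max_{k\in\N}\,\bigl(\eps d^k\bigr)^{1/(2^k-1)}
\qquad\text{and}\qquad
R(\eps,d):=\frac{d}{\lambda(\eps,d)},
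\end{equation}
where $\N=\{1,2,\dots\}$. Our main result is the following.

\medskip\noindent
{\bf Theorems~\ref{thm:upper} and~\ref{thm:lower}.}
{\it There are absolute constants $c,C>0$ such that, for all $d\ge2$ and $\eps\in(0,1)$,
\[
c\,\frac{R(\eps,d)}{\eps}\;\le\;N(\eps,d)\;\le\;C\,\frac{R(\eps,d)}{\eps}\,\log d .
\]}

\noindent
The formula changes at the points $\eps=d^{-s_k}$, where $s_k:=k-1+2^{-k}$.
By Lemma~\ref{lem:R} below, it reads as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{range of }\eps & R(\eps,d)/\eps\\ \hline
d^{-1/2}\le\eps<1 & \eps^{-2}\\
d^{-5/4}\le\eps\le d^{-1/2} & d^{1/3}\,\eps^{-4/3}\\
d^{-17/8}\le\eps\le d^{-5/4} & d^{4/7}\,\eps^{-8/7}\\
d^{-s_k}\le\eps\le d^{-s_{k-1}} & d^{1-k/(2^k-1)}\,\eps^{-2^k/(2^k-1)}\\
\eps\le d^{-\log_2\log_2 d} & \text{between } d/(4\eps)\text{ and }d/\eps
\end{array}
\]
In the first row the order was already known up to logarithms, and the lower bound
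of~\cite{TVV1} is the better one for large $\eps$. The remaining rows are the new part.
The last one shows that the lower bound $cd/\eps$ sets in long before $\eps$ reaches
$(8d)^{-d}$.

On the torus, Ullrich~\cite{U} proved $\Nper(\eps,d)\ge d/\eps$ for all $\eps\in(0,1)$.
The upper bounds of~\cite{LL,AL} for $\eps\Nper(\eps,d)$ tend to infinity as $\eps\to0$.
Our second result matches Ullrich's bound up to the factor $\log d$.

\medskip\noindent
{\bf Theorem~\ref{thm:torus}.}
{\it There is an absolute constant $C$ such that, for all $d\ge2$ and $\eps\in(0,1)$,
\[
N(\eps,d)\;\le\;\Nper(\eps,d)\;\le\;C\,\frac{d\log d}{\eps}.
\]}

\begin{remark}
We do not remove the remaining factor $\log d$. It cannot be dropped from the upper bound
of the main result, since $R(\eps,d)\le1/\eps$, while $N(\eps,d)$ grows like $\log d$
for fixed $\eps<1/8$. We do not know whether it is needed as $\eps\to0$.
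We also make no claim about the time it takes to compute our point sets.
\end{remark}

Our approach resembles the work of Ullrich and Vyb\'iral~\cite{UV19}, who used the
splitters of Naor, Schulman and Srinivasan~\cite{NSS} to construct sets with small
dispersion in time polynomial in $d$. They turn the boxes into a restriction problem,
compress it by maps that are injective on the part relevant to a single box, solve
the compressed problem, and pull the solution back. Their maps act on coordinates and
make the compressed problem independent of $d$. In Section~\ref{sec:lattice} we apply
a similar scheme to a lattice of candidate points, which makes the compressed problem
independent of $\eps$. In Section~\ref{sec:upper} we combine the result with their
count of active coordinates and with a recursion at the faces of the cube.
Section~\ref{sec:lower} shows that this recursion is essentially optimal.

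Several ideas are borrowed. Active coordinates go back to Sosnovec~\cite{Sos},
and random points are kept away from the boundary in~\cite{Sos,UV18,Li}.
Bukh and Chao~\cite{BC} select points at random from an arithmetic set, in their case the
Halton sequence, in order to have boundedly many types of boxes. The way we cut points out
of a box in Lemma~\ref{lem:cut} is also theirs. Lattices from totally real fields are a
classical tool for boxes, see~\cite{Fr,Sk}. Boxes with a few thin sides and many
slightly shortened ones are the test sets of~\cite{TVV1,TVV2}. Our lower bound uses such
boxes on several scales at once.

\section{Basic Tools}

We collect here what is needed later. All constants, including those hidden in
$\mathcal O(\cdot)$, are absolute, and $\log$ is the natural logarithm.

\subsection{Restriction problems}

By a \emph{restriction problem} we mean a finite family $\mathcal C$ of subsets of a set
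$\Omega$. A \emph{solution} is a subset of $\Omega$ that meets every member of
$\mathcal C$. As in~\cite{NSS,UV19}, the size of our solutions is given by the union bound.

\begin{lemma}\label{lem:union}
Let $\nu$ be a probability measure on $\Omega$ and $n\in\N$. If
$\sum_{C\in\mathcal C}e^{-n\nu(C)}<1$, then there is a solution with at most $n$ elements.
\end{lemma}

\begin{proof}
The probability that $n$ independent samples from $\nu$ all miss $C$ is
$(1-\nu(C))^n\le e^{-n\nu(C)}$. Now sum over $C$.
\end{proof}

\subsection{The function $R$}

The sequence in~\eqref{eq:R} tends to $1$ and is eventually larger than $1$. Hence the
maximum is attained, and $\lambda(\eps,d)>1$.

\begin{lemma}\label{lem:R}
Let $\lambda=\lambda(\eps,d)$ and $R=R(\eps,d)$, and let the maximum in~\eqref{eq:R} be
attained at $k$. Then the following hold.
\begin{enumerate}
\item[$(i)$] $\lambda^{2^j-1}\ge\eps d^j$ for all $j\in\N$, with equality for $j=k$.
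\item[$(ii)$] $\lambda^{2^{k-1}}\le d\le\lambda^{2^k}$. In particular, $1\le R<d$ and
$d^{-s_k}\le\eps\le d^{-s_{k-1}}$.
\item[$(iii)$] If $\lambda\ge2$, then $(\log_2(1/\eps))^2\le C_0R$ with an absolute
constant $C_0$.
\item[$(iv)$] If $\eps\le d^{-\log_2\log_2d}$, then $R\ge d/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is the definition, and it also holds for $j=0$ because $\eps<1$.
Comparing $j=k$ with $j=k\pm1$ gives the first claim of $(ii)$. The range of $\eps$ then
follows from $\eps=\lambda^{2^k-1}d^{-k}$.

Part $(iii)$ is clear if $k=1$, since then $R=1/\eps$. If $k\ge2$, then $(ii)$ gives
$R\ge\sqrt d$ and $k\le2^{k-1}\le\log_2d$. Thus
$\log_2(1/\eps)\le k\log_2d\le(\log_2d)^2$, and the claim follows.

For $(iv)$ write $\eps=d^{-s}$. Then $\lambda=d^{(k-s)/(2^k-1)}$, and the exponent is at
most $2^{k-s}/2^{k-1}=2^{1-s}\le2/\log_2d$. Hence $\lambda\le4$.
\end{proof}

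The intervals $[d^{-s_k},d^{-s_{k-1}}]$ overlap only in their endpoints. At
$\eps=d^{-s_k}$, the terms $k$ and $k+1$ in~\eqref{eq:R} both equal $d^{2^{-k}}$.
This justifies the table in the introduction.

\subsection{A lattice from a number field}\label{subsec:lattice}

Let $d\ge2$ be a power of two and $\omega=e^{2\pi i/(4d)}$. The field
$\mathbb Q(\omega+\omega^{-1})$ is totally real of degree $d$, and its ring of integers is
$\Z[\omega+\omega^{-1}]$, see~\cite[Proposition~2.16]{Wa}. Let $L\subset\R^d$ be the image
of this ring under the $d$ real embeddings. Then $L$ is a lattice, and it is a ring under
coordinatewise multiplication. All products and inverses of vectors below are taken
coordinatewise. We write $\Nm(x):=\prod_j|x_j|$.

\begin{lemma}\label{lem:L}
The lattice $L$ has the following properties.
\begin{enumerate}
\item[$(i)$] If $\alpha\in L\setminus\{0\}$, then $\Nm(\alpha)=[L:\alpha L]\ge1$.
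\item[$(ii)$] $L$ has a fundamental domain $F\subset[-2d,2d]^d$. In particular, its
covolume satisfies $1\le\Delta\le(4d)^d$.
\item[$(iii)$] At most $2^dT^2$ ideals of $L$ have index at most $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is the usual formula for the norm of a principal ideal, see~\cite[Chapter~I]{Ne}.
The numbers $1$ and $\omega^j+\omega^{-j}$, $1\le j<d$, form a $\Z$-basis of the ring,
and all their conjugates lie in $[-2,2]$. We let $F$ be the half-open parallelepiped
spanned by this basis. We have $\Delta\ge1$ because $\Delta^2$ is the discriminant.

At most $d$ prime ideals lie above a rational prime $p$, and each has index at least $p$.
By the Euler product, $\sum_{\mathfrak a}[L:\mathfrak a]^{-2}\le\zeta(2)^d\le2^d$, where
the sum is over all nonzero ideals. This implies $(iii)$.
\end{proof}

\section{A restriction problem that does not depend on $\eps$}\label{sec:lattice}

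In this section we construct a periodic subset of $\R^d$ of density
$\mathcal O(d\log d)$ that meets all open boxes of volume one. A suitable piece of it
then works for any given $\eps$.

\subsection{The setting}

Let $d$ and $L$ be as in Section~\ref{subsec:lattice}. To cover the torus as well, we
allow a side of a box to break into two nearby pieces.

\begin{definition}
A \emph{split box} is a set $E=E_1\times\dots\times E_d\subset\R^d$ such that each $E_j$
is an open interval or a union of two disjoint open intervals, and
$E_j\subset(a_j,a_j+d|E_j|)$ for some $a_j\in\R$.
\end{definition}

We fix
\[
M:=24d^2,\qquad V:=(4dM)^d,\qquad q:=4d^2M,
\]
so that $q^d=d^dV$. Let $h\colon L\to L/qL$ be the quotient map onto a ring with $q^d$
elements. This single map plays the role of the splitter.

\begin{lemma}\label{lem:inj}
If $E$ is a split box of volume $V$, then $h$ is injective on $E\cap L$.
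\end{lemma}

\begin{proof}
For $x,y\in E$ we have $\Nm(x-y)<d^dV=q^d$. By Lemma~\ref{lem:L}$(i)$, every nonzero
element of $qL$ has norm at least $q^d$.
\end{proof}

\subsection{Connection to restriction problems}

Split boxes of volume $V$ come in arbitrarily eccentric shapes. The next lemma shows that,
after hashing, only $e^{\mathcal O(d\log d)}$ restrictions remain. The reason is that
the units of $L$ change the shape of a box but preserve both $L$ and $qL$.

\begin{lemma}\label{lem:few}
There is a family $\mathcal C$ of subsets of $L/qL$ such that
\begin{enumerate}
\item[$(i)$] for every split box $E$ of volume $V$, the set $h(E\cap L)$ contains a member
of $\mathcal C$;
\item[$(ii)$] every member of $\mathcal C$ has at least $V/(2\Delta)$ elements;
\item[$(iii)$] $\log\#\mathcal C=\mathcal O(d\log d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a split box of volume $V$, and let $a=(a_1,\dots,a_d)$ be as in the definition.
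The closed box $\prod_j[-|E_j|/M,|E_j|/M]$ has volume $2^d(4d)^d\ge2^d\Delta$.
By Minkowski's theorem, it contains some $\alpha\in L\setminus\{0\}$. With
$m_j:=|E_j|/|\alpha_j|$ we obtain
\begin{equation}\label{eq:m}
m_j\ge M,\qquad \prod_{j=1}^d m_j=\frac{V}{\Nm(\alpha)}\le V,\qquad
\Nm(\alpha)\le(4d)^d .
\end{equation}
Choose $z\in\alpha L$ with $a-z\in\alpha F$ and consider the product set
$\alpha^{-1}(E-z)$. Its $j$-th factor has measure $m_j$ and lies within distance $dm_j$ of
a point of $[-2d,2d]$. It is therefore contained in $[-2dm_j,2dm_j]$. We replace each of
the at most two intervals in this factor by the largest closed interval with integer
endpoints inside it, which may be empty. Call the result $D_j$, and put $D:=\prod_jD_j$ and
\[
C_E:=h\bigl(L\cap(z+\alpha D)\bigr).
\]
Let $\mathcal C$ consist of all sets $C_E$. Since $z+\alpha D\subset E$, part $(i)$ holds.

For $(ii)$, Lemma~\ref{lem:inj} and $z\in L$ give $\#C_E=\#(\alpha^{-1}L\cap D)$.
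Shorten every interval of every $D_j$ by $2d$ at both ends, and call the resulting product
set $D'$. Its $j$-th factor has measure at least
\[
m_j-2(2+4d)\;\ge\;m_j\Bigl(1-\frac{12d}{M}\Bigr)\;=\;m_j\Bigl(1-\frac1{2d}\Bigr),
\]
and so $|D'|\ge V/(2\Nm(\alpha))$. The lattice $\alpha^{-1}L$ is a union of $\Nm(\alpha)$
cosets of $L$. As $y$ runs through one coset, the sets $y+F$ tile $\R^d$. If $y+F$ meets
$D'$, then $y\in D$. Hence each coset has at least $|D'|/\Delta$ points in $D$, which
proves $(ii)$.

For $(iii)$, fix one generator for each nonzero principal ideal of $L$. Then
$\alpha=u\gamma$, where $\gamma$ is one of these generators and $u$ is a unit. Since
$uL=L$, we have $L\cap\alpha D=u(L\cap\gamma D)$, and therefore
\[
C_E\;=\;h(z)+h(u)\cdot h(L\cap\gamma D).
\]
So $C_E$ is determined by $h(z)$, $h(u)$, $\gamma$ and $D$. There are at most $q^{2d}$
choices for the first two. By~\eqref{eq:m} and Lemma~\ref{lem:L}$(iii)$, there are at most
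$2^d(4d)^{2d}$ choices for $\gamma$.

To count the sets $D$, put $n_j:=\lceil m_j\rceil$. Then $\prod_jn_j\le2^dV$, and the
number of such vectors is at most
\[
\sum_{n\in\N^d}\Bigl(\frac{2^dV}{n_1\cdots n_d}\Bigr)^2=\zeta(2)^d\,4^dV^2\le8^dV^2 .
\]
Given $n_j$, the set $D_j$ consists of at most two intervals with integer endpoints in
$[-2dn_j,2dn_j]$, which leaves at most $(5dn_j)^4$ possibilities. Thus there are at most
$8^dV^2(5d)^{4d}(2^dV)^4$ sets $D$. All these counts are $e^{\mathcal O(d\log d)}$.
\end{proof}

\subsection{Pulling the solution back}

Apply Lemma~\ref{lem:union} to $\mathcal C$ and the uniform measure on $L/qL$.
By Lemma~\ref{lem:few}$(ii)$, there is a solution $Y$ with
\begin{equation}\label{eq:Y}
\#Y\;\le\;\frac{2\Delta q^d}{V}\log\#\mathcal C+1 .
\end{equation}
The whole construction can now be stated.

\medskip
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
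{\bf Construction 1} ($d$ a power of two)
\begin{enumerate}
\item Take a solution $Y\subset L/qL$ of the problem $\mathcal C$ as in~\eqref{eq:Y};
\item Set $X:=(\eps/V)^{1/d}\cdot h^{-1}(Y)$;
\item Choose a translate $X'$ of $X$ with as few points as possible in the cube
$Q:=[0,1+1/d]^d$;
\item Output $X'\cap Q$, reduced modulo $\Z^d$.
\end{enumerate}
\end{minipage}}
\end{center}
\medskip

\begin{theorem}\label{thm:torus}
There is an absolute constant $C_1$ such that, for all $d\ge2$ and $\eps\in(0,1)$,
\[
N(\eps,d)\;\le\;\Nper(\eps,d)\;\le\;C_1\,\frac{d\log d}{\eps}.
\]
\end{theorem}

\begin{proof}
Deleting coordinates does not increase the dispersion. We may therefore increase $d$ to
the next power of two and use Construction~1.

The set $h^{-1}(Y)$ is a union of $\#Y$ cosets of the lattice $qL$, whose covolume is
$q^d\Delta\ge V$. By~\eqref{eq:Y}, its density is at most $(2\log\#\mathcal C+1)/V$.
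Hence $X$ has density $\mathcal O(d\log(d)/\eps)$. The average number of points that a
translate of $X$ has in $Q$ is this density times $|Q|$, and $|Q|\le e$.
This gives the bound on the size.

By Lemma~\ref{lem:few}$(i)$, the set $h^{-1}(Y)$ meets every split box of volume $V$.
So $X'$ meets every split box of volume $\eps$. A periodic box of volume larger than $\eps$
contains a product of open arcs of volume exactly $\eps$. An arc of length at most $1/d$
lifts to an interval in $[0,1+1/d]$. A longer arc lifts, after removal of the point $0$, to
one or two intervals in $(0,1)$, and their total length exceeds $1/d$. The product of these
lifts is a split box of volume $\eps$ inside $Q$. It contains a point of $X'$, and the
reduction of this point lies in the given periodic box.
\end{proof}

\section{Improving the dependence on $d$}\label{sec:upper}

On the cube one can do better than Theorem~\ref{thm:torus}, unless $\eps$ is very small.
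If all points keep distance $\theta$ from the boundary, then most sides of a large box
impose no restriction, and about $1/\theta$ active coordinates take the place of $d$.
Such points miss the boxes that stay close to a face. We treat those boxes recursively.

\subsection{Boxes that reach into the interior}

\begin{definition}
The \emph{depth} of an interval $I=(a,b)\subset(0,1)$ is $t(I):=\min\{b,1-a\}$.
We call $I$ \emph{shallow} if $t(I)<1/2$. An open box is \emph{$\theta$-deep} if
$\sum_I\theta/t(I)\le1/4$, where the sum is over its shallow sides.
\end{definition}

Note that $I$ is contained in $(0,t(I))$ or in $(1-t(I),1)$. In particular, $|I|\le t(I)$.

\begin{lemma}\label{lem:deep}
Let $d\ge2$, $\eps\in(0,1)$ and $\theta\in(0,1/8]$. There is a set of
\[
\mathcal O\Bigl(\frac1\eps\Bigl(\frac{\log(d/\theta)}{\theta}
+\log(1/\eps)\log(d/\eps)\Bigr)\Bigr)
\]
points in $[0,1]^d$ that meets every $\theta$-deep box of volume larger than $\eps$.
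\end{lemma}

\begin{proof}
Let $\nu$ be the uniform distribution on $[\theta,1-\theta]$, and let $B$ be a
$\theta$-deep box with $|B|>\eps$. We replace each side $I=(a,b)$ of $B$ by a closed
subinterval $I'$. Call $I$ \emph{long} if $|I|\ge7/8$, and \emph{short} otherwise.

\emph{Short sides.} There are at most $p:=8\log(1/\eps)\le8/\eps$ of them, and they
include all shallow sides. If $I$ is not shallow, then $a\le1/2\le b$. Looking at
$(a,1/2)$ and $(1/2,b)$ separately, we see that $\nu(I)\ge|I|$. If $I$ is shallow, say
$t(I)=b$, then
\[
\nu(I)\;\ge\;b-\max\{a,\theta\}\;\ge\;|I|\,\bigl(1-\theta/t(I)\bigr).
\]
In both cases $\nu(I)\ge3\eps/4$. Let $G:=\lceil128/\eps^2\rceil$, and let $I'$ be the
largest closed subinterval of $I$ with endpoints in $G^{-1}\Z$. Then
$\nu(I')\ge\nu(I)-3/G\ge\nu(I)(1-\eps/32)$. Since $B$ is $\theta$-deep and
$p\eps/32\le1/4$, we get
\begin{equation}\label{eq:short}
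\prod_{I\text{ short}}\nu(I')\;\ge\;\frac34\cdot\frac34\prod_{I\text{ short}}|I| .
\end{equation}

\emph{Long sides.} Let $[a',b']$ be the largest closed subinterval of $I$ with endpoints in
$\frac\theta2\Z$. If it contains $[\theta,1-\theta]$, we set $I':=[\theta,1-\theta]$, so
that $\nu(I')=1$. Otherwise we call $I$ \emph{active} and set $I':=[a',b']$. In that case
let $u:=1-|I|\le1/8$. We have $a'\le a+\theta/2$ and $b'\ge b-\theta/2$, and at least one
of the two positive parts in the next formula is nonzero. Hence
\[
1-\nu(I')=\frac{(a'-\theta)_++(1-\theta-b')_+}{1-2\theta}
\le\frac{u-\theta/2}{1-2\theta}\le u-\frac\theta4 .
\]
Thus $\nu(I')\ge|I|(1+\theta/4)$ for every active side.

Let $B'\subset B$ be the product of the intervals $I'$. If $B$ has $r$ active sides, then
the last estimate and~\eqref{eq:short} give
\[
\nu^{\otimes d}(B')\;\ge\;\frac\eps2\Bigl(1+\frac{r\theta}4\Bigr).
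\]
The box $B'$ is determined by the positions and the endpoints of its short and its active
sides. For given $r$, there are therefore at most $S\cdot(9d/\theta^2)^r$ possibilities,
where $S:=(1+d(G+1)^2)^p$. The sum in Lemma~\ref{lem:union} is at most
\[
S\,e^{-n\eps/2}\sum_{r\ge0}\Bigl(\frac{9d}{\theta^2}\,e^{-n\eps\theta/8}\Bigr)^r .
\]
This is smaller than one if $n\ge\frac8{\eps\theta}\log(18d/\theta^2)$ and
$n>\frac2\eps\log(2S)$. It remains to note that
$\log S=\mathcal O(\log(1/\eps)\log(d/\eps))$.
\end{proof}

\subsection{Recursion at the faces}

We fix an absolute constant $K$ such that
\begin{equation}\label{eq:K}
K\ge8,\qquad K\ge8e^2C_0,\qquad
K\ge48j^2\,2^{-(2^j-1-j)/j}\quad\text{for all }j\in\N .
\end{equation}
This is possible because the last expression tends to zero.
Suppose that $\lambda=\lambda(\eps,d)\ge2$, write $R=R(\eps,d)$, and put
\[
\theta:=\frac1{KR}=\frac{\lambda}{Kd},\qquad w_j:=8j^2\theta,\qquad
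J:=\lfloor\log_2(1/\eps)\rfloor .
\]
Then $\theta\le1/8$. By Lemma~\ref{lem:R}$(iii)$ and~\eqref{eq:K},
\begin{equation}\label{eq:w1}
w_j\le e^{-2}\qquad\text{for }1\le j\le J .
\end{equation}
The last condition in~\eqref{eq:K} and $\lambda\ge2$ give
$(48j^2/K)^j\le\lambda^{2^j-1-j}$, that is,
\begin{equation}\label{eq:w2}
(2dw_j)^j\le3^{-j}\lambda^{2^j-1}\qquad\text{for }j\in\N .
\end{equation}
For $j\le J$, a \emph{corner of order $j$} is a box in which $j$ sides are equal to
$[0,w_j]$ or $[1-w_j,1]$ and all other sides are $[0,1]$. There are at most $(2d)^j$ such
corners, and each has volume $w_j^j$.

\medskip
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Construction 2} (the set $P(\eps)\subset[0,1]^d$)
\begin{enumerate}
\item If $\lambda(\eps,d)<2$, output the set from Theorem~\ref{thm:torus} and stop;
\item Take the set from Lemma~\ref{lem:deep} with $\theta=1/(KR)$;
\item For every $j\le J$ with $w_j^j>\eps$ and every corner of order $j$, add a copy of
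$P(\eps/w_j^j)$, rescaled coordinatewise to this corner;
\item Output all these points.
\end{enumerate}
\end{minipage}}
\end{center}
\medskip

By~\eqref{eq:w1}, the recursive calls have a parameter in $[2\eps,1)$. So the recursion
terminates.

\begin{theorem}\label{thm:upper}
There is an absolute constant $A$ such that, for all $d\ge2$ and $\eps\in(0,1)$,
Construction~2 gives a set with $\disp(P(\eps))\le\eps$ and
\[
\#P(\eps)\;\le\;A\,\frac{R(\eps,d)}{\eps}\,\log d .
\]
\end{theorem}

\begin{proof}
We use induction on $\lfloor\log_2(1/\eps)\rfloor$. If $\lambda<2$, then $d<2R$, and the
claim follows from Theorem~\ref{thm:torus} provided that $A\ge2C_1$.
Let now $\lambda\ge2$.

Consider an open box $B$ with $|B|>\eps$. It has at most $J$ shallow sides. Let
$t_1\le t_2\le\dots$ be their depths. If $t_j\ge w_j$ for all $j$, then
$\sum_j\theta/t_j\le\pi^2/48<1/4$. In this case $B$ is $\theta$-deep and contains a point
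from step~(2). Otherwise $t_j<w_j$ for some $j\le J$, and $B$ lies in a corner of order
$j$. Then $w_j^j>\eps$, and the volume of $B$ relative to the corner exceeds
$\eta_j:=\eps/w_j^j$. By induction, $B$ contains a point from step~(3).
Hence $\disp(P(\eps))\le\eps$.

It remains to count the points. By Lemma~\ref{lem:deep} and Lemma~\ref{lem:R}$(ii)$,
$(iii)$, step~(2) uses at most $C_2R\log(d)/\eps$ points, where $C_2$ is absolute and
does not depend on $A$.

Let $k$ be as in Lemma~\ref{lem:R}. We claim that step~(3) only uses $j<k$. Indeed,
\eqref{eq:w2} gives $w_k^k\le\lambda^{2^k-1}d^{-k}=\eps$. Moreover, $w_j^j$ does not
increase on $1\le j\le J$, because~\eqref{eq:w1} implies
\[
w_{j+1}^{j+1}/w_j^j=w_{j+1}(1+1/j)^{2j}\le e^2w_{j+1}\le1\qquad\text{for }j<J .
\]
For each $j<k$ used in step~(3), Lemma~\ref{lem:R}$(i)$ and~\eqref{eq:w2} yield
\[
\lambda(\eta_j,d)^{2^{k-j}-1}\;\ge\;\eta_jd^{k-j}\;=\;\frac{\eps d^k}{(dw_j)^j}
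\;\ge\;\lambda^{2^k-2^j}.
\]
Thus $\lambda(\eta_j,d)\ge\lambda^{2^j}$, which means $R(\eta_j,d)\le R/\lambda^{2^j-1}$.
By induction and~\eqref{eq:w2}, the corners of order $j$ receive at most
\[
(2d)^j\cdot A\,\frac{R(\eta_j,d)}{\eta_j}\log d
\;\le\;\frac{(2dw_j)^j}{\lambda^{2^j-1}}\cdot\frac{AR\log d}{\eps}
\;\le\;3^{-j}\,\frac{AR\log d}{\eps}
\]
points. Summing over $j$, we obtain $\#P(\eps)\le(C_2+A/2)R\log(d)/\eps$.
So $A:=2\max\{C_1,C_2\}$ works.
\end{proof}

\section{The lower bound}\label{sec:lower}

A point that lies in a box can be removed by moving one face of the box past it.
This is cheap if the point is close to that face. We construct a random family of disjoint
boxes in which every point of the cube is either cheap to remove or unlikely to be covered.

\subsection{Removing points from a box}

For an open box $B=\prod_j(a_j,b_j)$ and $x\in B$, we define the \emph{price}
\[
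\pi_B(x):=\min_{1\le j\le d-1}\frac{x_j-a_j}{b_j-a_j}\;\in(0,1).
\]
The last coordinate is left out so that we can slice $B$ along it without changing any
price.

\begin{lemma}[cf.~\cite{BC}]\label{lem:cut}
For every finite $P\subset[0,1]^d$ and every open box $B\subset[0,1]^d$,
\[
\disp(P)\;\ge\;|B|\Bigl(1-\sum_{x\in P\cap B}\pi_B(x)\Bigr).
\]
\end{lemma}

\begin{proof}
Assign each $x\in P\cap B$ to a coordinate where its price is attained. Let $\sigma_j$ be
the largest price assigned to $j$, or $0$ if there is none. The open box with sides
$(a_j+\sigma_j(b_j-a_j),b_j)$ contains no point of $P$. Its volume is
$|B|\prod_j(1-\sigma_j)\ge|B|(1-\sum_j\sigma_j)$.
\end{proof}

\subsection{A random family of boxes}

Let $\lambda=\lambda(\eps,d)$ and $R=R(\eps,d)$. For $\ell\in\N$ we set
\[
\theta_\ell:=\frac{16\cdot8^\ell\,\lambda^{2^{\ell-1}}}{d},\qquad
r_\ell:=\Bigl\lceil\frac{\ell}{\theta_\ell}\Bigr\rceil,\qquad
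g_\ell:=\bigl\lceil8\lambda^{2^{\ell-1}}\bigr\rceil .
\]
Then $\theta_1=128/R$ and $g_\ell\ge\theta_{\ell+1}/\theta_\ell\ge8$. Let $m$ be the number
of indices $\ell$ with $\theta_\ell\le1/2$, and assume for now that $m\ge1$.

For $\ell\le m$ we have $r_\ell\le2\ell/\theta_\ell$ and
$g_\ell\le16\lambda^{2^{\ell-1}}$. Therefore
\[
\sum_{\ell\le m}g_\ell r_\ell\;\le\;\sum_{\ell\ge1}\frac{2\ell d}{8^\ell}
\;=\;\frac{16}{49}\,d\;\le\;d-1 .
\]
So we can choose disjoint groups $G_1,\dots,G_m\subset\{1,\dots,d-1\}$, where $G_\ell$
consists of $g_\ell$ disjoint blocks with $r_\ell$ coordinates each.

Pick one block $\beta_\ell$ from each group, uniformly and independently. For every choice
of coordinates $j_\ell\in\beta_\ell$, $\ell=1,\dots,m$, we form the open box whose $j$-th
side is
\[
\begin{cases}
(0,\theta_\ell)&\text{if }j=j_\ell,\\
(\theta_\ell,1)&\text{if }j\in\beta_\ell\text{ and }j<j_\ell,\\
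(0,1)&\text{for all other }j .
\end{cases}
\]
Let $\mathcal F$ be the family of these boxes. They are pairwise disjoint, because $j_\ell$
is the first coordinate of $\beta_\ell$ in which the points of the box are below
$\theta_\ell$.

\begin{lemma}\label{lem:family}
The family $\mathcal F$ has the following properties.
\begin{enumerate}
\item[$(i)$] Every box in $\mathcal F$ has volume at least $4\eps$.
\item[$(ii)$] The total volume of the boxes in $\mathcal F$ is at least $1/3$.
\item[$(iii)$] Fix $x\in[0,1]^d$. Let $\Pi(x):=\pi_B(x)$ if $x\in B\in\mathcal F$, and
$\Pi(x):=0$ if no box of $\mathcal F$ contains $x$. Then $\mathbb E\,\Pi(x)\le256/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1-\theta)^{1/\theta}\ge1/4$ for $0<\theta\le1/2$, and
$r_\ell-1<\ell/\theta_\ell$. Hence the group $G_\ell$ contributes a factor of at least
$\theta_\ell4^{-\ell}\ge4\lambda^{2^{\ell-1}}/d$ to the volume of a box. The product of
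these factors is at least $4\lambda^{2^m-1}d^{-m}$, which is at least $4\eps$ by
Lemma~\ref{lem:R}$(i)$. This proves $(i)$.

The total volume is
\[
\prod_{\ell\le m}\bigl(1-(1-\theta_\ell)^{r_\ell}\bigr)
\;\ge\;1-\sum_{\ell\ge1}e^{-\ell}\;>\;\frac13 ,
\]
which proves $(ii)$.

For $(iii)$, call a coordinate $j\in G_\ell$ \emph{low} if $x_j<\theta_\ell$. Let
$i\in\{0,\dots,m\}$ be the largest number such that each of $G_1,\dots,G_i$ contains
exactly one low coordinate. Note that $i$ does not depend on the random blocks.
If $x$ lies in a box of $\mathcal F$, then every $\beta_\ell$ contains a low coordinate.
This happens with probability at most
\[
\prod_{\ell\le i}\frac1{g_\ell}\;\le\;\frac{\theta_1}{\theta_{i+1}} .
\]
Suppose that $x\in B\in\mathcal F$. If $i=m$, then $\pi_B(x)<1<2\theta_{m+1}$.
If $i<m$, then $j_{i+1}$ is low, and by the choice of $i$ the group $G_{i+1}$ contains a
second low coordinate $j$. The $j$-th side of $B$ cannot be $(\theta_{i+1},1)$, so it is
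$(0,1)$. Hence $\pi_B(x)\le x_j<\theta_{i+1}$.
In both cases $\pi_B(x)\le2\theta_{i+1}$, and so
$\mathbb E\,\Pi(x)\le2\theta_1=256/R$.
\end{proof}

We can now complete the proof of the main result.

\begin{theorem}\label{thm:lower}
For all $d\ge2$ and $\eps\in(0,1)$,
\[
N(\eps,d)\;\ge\;2^{-14}\,\frac{R(\eps,d)}{\eps}.
\]
\end{theorem}

\begin{proof}
Let $P$ be a set of $n$ points with $\disp(P)\le\eps$. Then $n\ge1$. The first coordinates
of the points cut the cube into at most $n+1$ empty slabs, so that $2n\ge n+1\ge1/\eps$.
If $m=0$, then $\theta_1>1/2$ and $R<256$, and we are done.

Let $m\ge1$. By Lemma~\ref{lem:family}$(iii)$, we can fix the blocks in such a way that
\[
\sum_{x\in P}\Pi(x)\;\le\;\frac{256\,n}{R}.
\]
Cut every $B\in\mathcal F$ along the last coordinate into $\lfloor|B|/(4\eps)\rfloor$ equal
open slices. By Lemma~\ref{lem:family}$(i)$, this number is at least $|B|/(8\eps)$, and each
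slice has volume at least $4\eps$. By Lemma~\ref{lem:family}$(ii)$, we obtain at least
$1/(24\eps)$ disjoint slices. Slicing does not change prices. Hence there is a slice in
which the prices of the points of $P$ add up to at most $6144\,\eps n/R$.
If this number were at most $1/2$, then Lemma~\ref{lem:cut} would give
$\disp(P)\ge2\eps$, a contradiction. Therefore $n>R/(12288\,\eps)$.
\end{proof}

\end{document}
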